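\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem*{main*}{Theorem}

\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\newcommand{\M}{\mathcal M}
\newcommand{\V}{\mathcal V}
\newcommand{\R}{\mathbb R}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fsu}{\mathfrak{su}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Maxima of the prescribed Ricci curvature functional]{Maxima of the prescribed Ricci curvature functional via Bochner's formula}
\author{Claude}
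\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of the theorem of Pulemotov and Ziller on global maxima of the functional associated with the equation $\Ric(g)=cT$ on a compact homogeneous space. By Bochner's formula, the scalar curvature of a homogeneous metric does not decrease along its Cheeger deformation. The functional therefore has an upper semicontinuous extension to a compact convex set, and the theorem follows by comparing its maximum on this set with its maximum on the boundary.
\end{abstract}

\maketitle

Given a symmetric (0,2)-tensor field $T$ on a compact manifold, the prescribed Ricci curvature problem, in the form proposed by DeTurck~\cite{D85} and Hamilton~\cite{H84}, asks for a metric $g$ and a constant $c$ with
\begin{equation*}
\Ric(g)=cT.
\end{equation*}
We consider it on a homogeneous space $G/H$, where $G$ and $H$ are compact Lie groups and both $g$ and $T$ are $G$-invariant. The tensor $T$ will always be positive-definite. A survey of the homogeneous problem can be found in~\cite{BP19}.

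\smallskip

Pulemotov~\cite{P16} observed that the solutions are, up to scaling, the critical points of the scalar curvature $S$ on the set $\M_T$ of invariant metrics with $\tr_gT=1$, and he showed that $S_{|\M_T}$ has a global maximum when $H$ is maximal in~$G$. For non-maximal $H$, sufficient conditions were found in~\cite{GP,P20} under restrictions on the isotropy representation. Pulemotov and Ziller~\cite{PZ1} then obtained a criterion that applies to every compact homogeneous space. The purpose of this paper is to give a simpler proof of their result.

\smallskip

By an \emph{intermediate subgroup} we mean a Lie subgroup $K$ with $H\subset K\subset G$ and $\dim H<\dim K<\dim G$. As in~\cite{PZ1}, it need not be closed, and $H$ is called maximal if no such subgroup exists. Each $K$ gives rise to a fibration
\begin{equation*}
F=K/H\to G/H\to G/K=B.
\end{equation*}
A bi-invariant metric on $G$, fixed once and for all, splits the tangent space of $G/H$ into those of $F$ and $B$, so that $T$ can be restricted to either. Writing $\fk$ for the Lie algebra of~$K$, put
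\begin{equation*}
\alpha_\fk=\sup\{S(h)\mid \tr_hT_{|F}=1\},\qquad
\beta_\fk=\sup\{S(h)\mid \tr_hT_{|B}=1\},\qquad
\alpha_{G/H}=\textstyle\sup_\fk\alpha_\fk.
\end{equation*}
Here $h$ runs over the $K$-invariant metrics on $F$ in the first supremum and over the $G$-invariant metrics on $B$ in the second. The third is taken over all intermediate subgroups.

\begin{main*}[Pulemotov--Ziller]
Suppose that $H$ is not maximal in the compact Lie group $G$ and that $T$ is a positive-definite invariant (0,2)-tensor field on $G/H$. Then $\alpha_\fk=\alpha_{G/H}$ for at least one intermediate subgroup. Let $K$ have the smallest dimension among the subgroups with this property. If $\beta_\fk>\alpha_\fk$, then $S_{|\M_T}$ has a global maximum $g\in\M_T$, and $\Ric(g)=cT$ with $c>0$.
\end{main*}

As in~\cite{PZ1}, we also obtain that $\{g\in\M_T\mid S(g)\ge a\}$ is compact for every $a>\alpha_{G/H}$.

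\smallskip

The strategy is the following. If a metric is represented by its inverse $Y$, then $\M_T$ becomes the interior of a compact convex set of positive-semidefinite matrices. The obstacle is that $S$ has, in general, no continuous extension to the boundary. In~\cite{PZ1} this is handled by covering $\M_T$ with simplices, one for each irreducible decomposition of the isotropy representation. The scalar curvature is estimated near two kinds of boundary strata, first for a fixed decomposition and then for a varying one, and a further limiting argument over a sequence of subgroups produces~$K$. We replace these steps with one observation: by Bochner's formula, $S(Y+tI)$ is a non-decreasing function of~$t$. Hence
\begin{equation*}
\bar S(Y)=\lim_{t\to0^+}S(Y+tI)
\end{equation*}
is an infimum of continuous functions of $Y$, and so it is upper semicontinuous. No uniform estimates are needed, since each boundary value is computed along a single line. It is either $-\infty$ or the scalar curvature of a fiber $K/H$. Thus $\alpha_{G/H}$ is the maximum of $\bar S$ on the boundary, and the condition $\beta_\fk>\alpha_\fk$ yields an interior point where $\bar S$ is larger.

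\smallskip

The use of inverse metrics and the final step, a canonical variation, are taken from~\cite{PZ1}; see also~\cite{PZ2}. The idea that only subalgebras matter at infinity goes back to Wang and Ziller~\cite{WZ86} and was developed by B\"ohm~\cite{B04} for Einstein metrics. The path $Y+tI$ is the deformation of Cheeger~\cite{C73}, and paths with linear inverse were used by Schwachh\"ofer and Tapp~\cite{ST09} to study the sectional curvature of homogeneous metrics. A related comparison for the scalar curvature is due to Sun and Dai~\cite{SD20}; see Remark~\ref{rem_schur}. Our contribution is to use monotonicity along this path to control the functional at infinity. The proof relies on no result of~\cite{PZ1}. We quote only three classical formulas: the scalar curvature of a homogeneous metric, the first variation of the scalar curvature, and Bochner's formula for Killing fields.

\smallskip

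Section~\ref{sec_prelim} fixes the notation. We construct $\bar S$ in Section~\ref{sec_cheeger}, compute its boundary values in Section~\ref{sec_sub}, and prove the theorem in Section~\ref{sec_max}. Section~\ref{sec_ex} contains an example.

\bigskip

\section{Preliminaries}\label{sec_prelim}

Let $\fh\subset\fg$ be the Lie algebras of $H\subset G$, let $Q$ be the fixed $\Ad_G$-invariant inner product on~$\fg$, and identify $\fm=\fh^\perp$ with $T_{eH}(G/H)$. Denote by $\V$ the vector space of $Q$-symmetric endomorphisms of $\fm$ that commute with $\Ad_H$, and by $I\in\V$ the identity. By means of~$Q$, we regard invariant symmetric tensors such as $T$ and $\Ric(g)$ as elements of~$\V$. An invariant metric $g$, however, is represented by its \emph{inverse}, that is, by the positive-definite $Y\in\V$ with $g=Q(Y^{-1}\cdot,\cdot)$. Then $\tr_gT=\tr(YT)$, so $\M_T$ consists of the positive-definite elements of
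\begin{equation*}
\bar\M_T=\{Y\in\V\mid Y\ge0,\ \tr(YT)=1\}.
\end{equation*}
This set is compact because $T$ is positive-definite. Its singular elements form the compact subset $\partial\M_T=\bar\M_T\setminus\M_T$.

Given a metric $Y$, choose a $Q$-orthonormal basis $(e_i)$ of $\fm$ with $Ye_i=y_ie_i$, and set
\begin{equation*}
[ijk]=Q([e_i,e_j],e_k)^2,\qquad b_i=-\tr(\ad e_i)^2=|\ad e_i|^2.
\end{equation*}
The numbers $[ijk]$ are non-negative and symmetric in all three indices. Since $\fg$ is unimodular, the formula for the scalar curvature in~\cite[Corollary~7.39]{Besse}, written in the $g$-orthonormal basis $(\sqrt{y_i}\,e_i)$, reads
\begin{equation}\label{scal}
S(Y)=\frac12\sum_ib_iy_i-\frac14\sum_{i,j,k}[ijk]\frac{y_iy_j}{y_k}.
\end{equation}
As $b_i\ge\sum_{j,k}[ijk]$, it shows in particular that $S(I)\ge\frac14\sum_ib_i\ge0$.

The first variation of the scalar curvature in the direction of a symmetric tensor $h$ equals $-\langle\Ric(g),h\rangle_g$ plus a divergence; see~\cite[Theorem~1.174]{Besse}. When $g$ and $h$ are invariant, this divergence is constant and has integral zero, so it vanishes. Varying $Y$ in the direction $Z\in\V$ corresponds to $h=-Y^{-1}ZY^{-1}$, and therefore
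\begin{equation}\label{variation}
dS_Y(Z)=\tr(Z\Ric(g)).
\end{equation}
At a critical point of $S_{|\M_T}$, the Lagrange multiplier rule now gives $\Ric(g)=cT$, as in~\cite{P16}. Taking the trace with respect to $g$, we find $c=S(g)$.

The Lie algebra $\fk$ of an intermediate subgroup is $\Ad_H$-invariant and lies strictly between $\fh$ and~$\fg$. Conversely, every such subalgebra is the Lie algebra of the intermediate subgroup $K_0H$, where $K_0$ is the connected subgroup generated by~$\fk$. We have $\fm=(\fk\cap\fm)\oplus\fk^\perp$. Invariant metrics on $K/H$ are $\Ad_H$-invariant inner products on $\fk\cap\fm$, and invariant metrics on $G/K$ are $\Ad_K$-invariant inner products on~$\fk^\perp$. We represent both by their inverses, extended by zero to all of~$\fm$. In this way they form subsets $\M(K/H)$ and $\M(G/K)$ of~$\V$. Note that $\M(K/H)$ consists of all $Y\ge0$ in $\V$ with image $\fk\cap\fm$. The subscript $T$ will indicate the additional constraint $\tr(YT)=1$.

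The scalar curvatures $S_F$ and $S_B$ of metrics on the fiber and the base are given by~\eqref{scal} applied to the pairs $(\fk,\fh)$ and $(\fg,\fk)$. If $K$ is not closed, the base is a manifold only locally, which does not affect this formula. With this notation,
\begin{equation*}
\alpha_\fk=\sup\{S_F(Y)\mid Y\in\M_T(K/H)\},\qquad
\beta_\fk=\sup\{S_B(Z)\mid Z\in\M_T(G/K)\}.
\end{equation*}
The inequality $S(I)\ge0$, applied to $K/H$, shows that $\alpha_\fk\ge0$.

\bigskip

\section{The Cheeger deformation}\label{sec_cheeger}

If $Y\in\V$ is positive-semidefinite, then $Y+tI$ is a metric for every $t>0$. The following lemma is the key to the proof.

\begin{lem}\label{monotone}
For every $Y\ge0$ in $\V$, the function $t\mapsto S(Y+tI)$ is non-decreasing on~$(0,\infty)$.
\end{lem}

\begin{proof}
By~\eqref{variation}, the derivative equals $\tr_Q\Ric(g)$, where $g$ is the metric $Y+tI$. Let $X_1,\ldots,X_N$ be the Killing fields on $G/H$ induced by a $Q$-orthonormal basis of~$\fg$. The function $\sum_a\Ric(X_a,X_a)$ does not depend on the choice of this basis. Since $\Ad_G$ preserves $Q$, it is $G$-invariant and hence constant. Its value at $eH$ is $\tr_Q\Ric(g)$. Bochner's formula (see~\cite{B46} or the proof of~\cite[Theorem~1.84]{Besse}) states that $\int\Ric(X,X)=\int|\nabla X|^2$ for every Killing field $X$ on a closed manifold. Thus the constant is non-negative.
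\end{proof}

For $Y\ge0$ in $\V$, we can now define
\begin{equation*}
\bar S(Y)=\lim_{t\to0^+}S(Y+tI)=\inf_{t>0}S(Y+tI)\in[-\infty,\infty).
\end{equation*}

\begin{prop}\label{usc}
The function $\bar S$ is upper semicontinuous and agrees with $S$ on metrics. In particular, it attains its maximum on every non-empty closed subset of~$\bar\M_T$.
\end{prop}

\begin{proof}
For fixed $t>0$, the function $Y\mapsto S(Y+tI)$ is continuous on $\{Y\in\V\mid Y\ge0\}$, and an infimum of continuous functions is upper semicontinuous. If $Y$ is positive-definite, then $\bar S(Y)=S(Y)$ by the continuity of~$S$.
\end{proof}

\begin{rem}\label{rem_schur}
One can also verify Lemma~\ref{monotone} algebraically. Differentiating~\eqref{scal} at a metric $Y$ gives
\begin{equation*}
dS_Y(I)=S(I)+\frac14\sum_{i,j,k}[ijk]\frac{(y_k-y_i)(y_k-y_j)}{y_k^2}.
\end{equation*}
After symmetrizing in $i,j,k$, the sum is non-negative by Schur's inequality: for $0<p\le q\le r$,
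\begin{equation*}
\frac{(q-p)(r-p)}{p^2}-\frac{(q-p)(r-q)}{q^2}+\frac{(r-p)(r-q)}{r^2}\ge0,
\end{equation*}
since the first term dominates the second. A similar symmetrization is used in~\cite{SD20} to compare $S(g)$ with $S(Q)$ when $g\ge Q$.
\end{rem}

\bigskip

\section{Riemannian submersions}\label{sec_sub}

To evaluate $\bar S$ on the boundary, we use O'Neill's formula for the canonical variation; cf.~\cite[Proposition~9.70]{Besse}. We include a derivation, which is also valid when $K$ is not closed.

\begin{lem}\label{oneill}
Let $K$ be an intermediate subgroup, $Y\in\M(K/H)$ and $Z\in\M(G/K)$. There is a number $A(Y,Z)\ge0$, depending continuously on $Y$ and $Z$, such that
\begin{equation}\label{canonical}
S(sY+tZ)=s\,S_F(Y)+t\,S_B(Z)-\frac{t^2}{s}A(Y,Z)\qquad\text{for all } s,t>0.
\end{equation}
\end{lem}

\begin{proof}
Choose $Q$-orthonormal eigenbases $(e_i)_{i\in J}$ of $Y$ on $\fk\cap\fm$ and $(e_i)_{i\in J^c}$ of $Z$ on~$\fk^\perp$, and let $y_i$ be the corresponding eigenvalues of $sY+tZ$. Since $\fk$ is a subalgebra, $[ijk]=0$ if exactly two of the indices lie in~$J$. For $i\in J$, the map $\ad e_i$ preserves $\fk$ and $\fk^\perp$, so
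\begin{equation*}
b_i=\bar b_i+\sum_{j,k\in J^c}[ijk],\qquad\text{where}\quad\bar b_i=|(\ad e_i)_{|\fk}|^2.
\end{equation*}
It also commutes with $Z$ on $\fk^\perp$, so $y_j=y_k$ whenever $j,k\in J^c$ and $[ijk]\ne0$. Consequently, the terms of the triple sum in~\eqref{scal} with $k\in J^c$ and exactly one of $i,j$ in $J$ contribute
\begin{equation*}
-\frac12\sum_{i\in J}\sum_{j,k\in J^c}[ijk]\,y_i=\frac12\sum_{i\in J}(\bar b_i-b_i)y_i.
\end{equation*}
Together with the terms of~\eqref{scal} whose indices all lie in $J$, this gives $sS_F(Y)$. The terms whose indices all lie in $J^c$ give $tS_B(Z)$. What remains is
\begin{equation*}
-\frac14\sum_{i,j\in J^c}\sum_{k\in J}[ijk]\frac{y_iy_j}{y_k},
\end{equation*}
which is $-t^2/s$ times a non-negative number $A(Y,Z)$ independent of $s$ and~$t$. Its continuity follows from~\eqref{canonical} with $s=t=1$.
\end{proof}

\begin{prop}\label{boundary}
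Let $Y\in\partial\M_T$ and $\fk=\fh\oplus\im Y$. If $\fk$ is not a subalgebra, then $\bar S(Y)=-\infty$. If it is, then $Y\in\M_T(K/H)$ for an intermediate subgroup $K$ with Lie algebra~$\fk$, and $\bar S(Y)=S_F(Y)$.
\end{prop}

\begin{proof}
The subspace $\fk$ is $\Ad_H$-invariant, and it lies strictly between $\fh$ and $\fg$ because $Y$ is non-zero and singular. Suppose that it is not a subalgebra. Since $[\fh,\fk]\subset\fk$, in an eigenbasis of $Y$ there are indices with $y_i,y_j>0$, $y_k=0$ and $[ijk]>0$. By~\eqref{scal},
\begin{equation*}
S(Y+tI)\le\frac12\sum_lb_l(y_l+t)-\frac14[ijk]\frac{y_iy_j}{t},
\end{equation*}
which tends to $-\infty$ as $t\to0^+$.

Suppose now that $\fk$ is a subalgebra, and take $K=K_0H$. Write $I=I_F+I_B$, where $I_F\in\M(K/H)$ and $I_B\in\M(G/K)$ are the orthogonal projections onto $\fk\cap\fm$ and~$\fk^\perp$. Lemma~\ref{oneill} gives
\begin{equation*}
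S(Y+tI)=S_F(Y+tI_F)+t\,S_B(I_B)-t^2A(Y+tI_F,I_B).
\end{equation*}
Since $Y\in\M(K/H)$, the right-hand side tends to $S_F(Y)$.
\end{proof}

\bigskip

\section{Global maxima}\label{sec_max}

We first identify $\alpha_{G/H}$ as the maximum of $\bar S$ on the boundary.

\begin{prop}\label{alpha}
If $H$ is not maximal in $G$, then $\alpha_{G/H}=\max_{\partial\M_T}\bar S$, and there is an intermediate subgroup $K$ with $\alpha_\fk=\alpha_{G/H}$. If $K$ has the smallest dimension among such subgroups, then $S_F(Y)=\alpha_{G/H}$ for some $Y\in\M_T(K/H)$.
\end{prop}

\begin{proof}
Every $\M_T(K/H)$ lies in $\partial\M_T$. By Proposition~\ref{boundary}, $\bar S=S_F$ on each of these sets, and $\bar S=-\infty$ on the rest of $\partial\M_T$. Hence $\sup_{\partial\M_T}\bar S=\alpha_{G/H}\ge0$. By Proposition~\ref{usc}, this supremum is attained. The point where it is attained lies in some $\M_T(K/H)$, and then $\alpha_\fk=\alpha_{G/H}$.

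Now let $K$ have the smallest dimension among the subgroups with $\alpha_\fk=\alpha_{G/H}$. The set $\{Y\in\bar\M_T\mid\im Y\subset\fk\}$ is closed, lies in $\partial\M_T$ and contains $\M_T(K/H)$. Thus $\bar S$ attains a maximum on it, at $Y$ say, and $\bar S(Y)=\alpha_{G/H}$. By Proposition~\ref{boundary}, $\fl=\fh\oplus\im Y$ is the Lie algebra of an intermediate subgroup, and $\alpha_\fl=\alpha_{G/H}$. Since $\fl\subset\fk$, minimality forces $\fl=\fk$. Therefore $Y\in\M_T(K/H)$ and $S_F(Y)=\alpha_{G/H}$.
\end{proof}

\begin{proof}[Proof of the main theorem]
The first assertion is contained in Proposition~\ref{alpha}. Let $K$ be as in the theorem, with $\beta_\fk>\alpha_\fk$. Choose $Y\in\M_T(K/H)$ with $S_F(Y)=\alpha_{G/H}$, using Proposition~\ref{alpha}, and $Z\in\M_T(G/K)$ with $S_B(Z)>\alpha_{G/H}$. For $0<t<1$, the metric $(1-t)Y+tZ$ lies in~$\M_T$. By~\eqref{canonical}, its scalar curvature is
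\begin{equation*}
\alpha_{G/H}+t\big(S_B(Z)-\alpha_{G/H}\big)-\frac{t^2}{1-t}A(Y,Z),
\end{equation*}
which exceeds $\alpha_{G/H}=\max_{\partial\M_T}\bar S$ for small~$t$. The maximum of $\bar S$ on $\bar\M_T$, which exists by Proposition~\ref{usc}, is therefore attained at a metric $g\in\M_T$. This metric maximizes $S_{|\M_T}$, and~\eqref{variation} gives $\Ric(g)=cT$ with $c=S(g)>\alpha_{G/H}\ge0$.
\end{proof}

\begin{rem}
(a) For $a>\alpha_{G/H}$, the set $\{Y\in\bar\M_T\mid\bar S(Y)\ge a\}$ is closed and does not meet~$\partial\M_T$. This is the compactness of the superlevel sets of $S_{|\M_T}$ mentioned in the introduction.

(b) If $H$ is maximal in $G$, then $\bar S=-\infty$ on all of $\partial\M_T$. Hence $S_{|\M_T}$ has a global maximum, and we recover the result of~\cite{P16} for positive-definite~$T$.
\end{rem}

\bigskip

\section{An example}\label{sec_ex}

The simplest case already shows that $\bar S$ need not be continuous, and that the direction $I$ in its definition matters. Let $G=SU(2)$ and $H=\{e\}$, and scale $Q$ so that the orthonormal basis $\mathbf i,\mathbf j,\mathbf k$ of $\fsu(2)$ satisfies $[\mathbf i,\mathbf j]=2\mathbf k$ and its cyclic permutations. For $Y=\diag(y_1,y_2,y_3)$, formula~\eqref{scal} becomes
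\begin{equation*}
S(Y)=4(y_1+y_2+y_3)-2\Big(\frac{y_1y_2}{y_3}+\frac{y_2y_3}{y_1}+\frac{y_3y_1}{y_2}\Big).
\end{equation*}
For $\lambda>0$, the scalar curvature of $\diag(1,t,\lambda t)$ tends to $4-2(\lambda+\lambda^{-1})$ as $t\to0^+$. Thus every number in $(-\infty,0]$ is a limit of $S$ at $\diag(1,0,0)$. The value of $\bar S$ at this point is the largest of these limits, namely $0$, which is the scalar curvature of the circle fiber.

All intermediate subalgebras here are one-dimensional. For each circle $K$ we have $\alpha_\fk=0$, while $\beta_\fk>0$ because $G/K$ is a round sphere. Hence $S_{|\M_T}$ has a global maximum for every positive-definite $T$, in agreement with Hamilton's existence theorem on $SU(2)$ in~\cite{H84}. Applications to spaces with more complicated lattices of subgroups can be found in~\cite{PZ1,PZ2}.

\bigskip

\end{document}
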